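\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[parfill]{parskip}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Rad}{\mathrm{Rad}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\sx}{\mathsf{x}}
\newcommand{\sy}{\mathsf{y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}
\title[Undecidability of two-sided cells]
{Undecidability of two-sided cells of bimodules over finite dimensional algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that no algorithm decides whether two indecomposable bimodules over
$\Bbbk[x]/(x^3)$ belong to the same two-sided cell. The same is true for every algebra of
infinite representation type, for every self-injective algebra whose radical does not square
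to zero, and for every algebra of Loewy length at least $22$. In characteristic zero, it follows
that a connected algebra which is self-injective or local has decidable two-sided cells if and only if
it is a radical square zero Nakayama algebra. Left and right cells are decidable for all algebras.
\end{abstract}

\maketitle

\section{Introduction and description of the results}\label{s1}

Cells of an additive $2$-category were introduced in \cite{MM1,MM2} as analogues of Green's
relations \cite{Gr}. They are basic to $2$-representation theory, where simple transitive
$2$-representations are sorted according to two-sided cells. A fundamental example is the tensor
category of all finite dimensional bimodules over a finite dimensional algebra $A$. Here two
indecomposable bimodules $X$ and $Y$ lie in the same two-sided cell if $Y$ is a direct summand of
some $U\otimes_AX\otimes_AV$, and vice versa.

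Mazorchuk and Zhang \cite{MZ} described the cells for the radical square zero quotients $A_n$ of
uniformly oriented quivers of type $A$. They put this forward as a first step towards the case of
arbitrary finite dimensional algebras. Jonsson \cite{Jo1} treated, in characteristic zero, the
remaining radical square zero Nakayama algebras, and her description was applied in \cite{JS}.
Both descriptions start from a list of all indecomposable bimodules. As noted in \cite{Jo2},
the results of \cite{LS} show that only five further connected basic algebras have a category of
bimodules which is not wild. The work beyond these cases that we know of, see \cite{Pe,Jo2}, compares
regular bimodules over different algebras. This leaves the following question:

{\em For which algebras is it possible to tell whether two bimodules belong to the same two-sided cell?}

Wildness alone does not answer it. For every algebra, one can decide whether two bimodules are
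isomorphic and also whether they lie in the same left cell, see Proposition~\ref{prop1}.
Our main result, Theorem~\ref{thm2}, is that two-sided cells behave differently: they are
algorithmically undecidable for all algebras of infinite representation type, and for large classes of algebras of
finite type. The algebra is fixed throughout, and it can be as small as $\Bbbk[x]/(x^3)$. Thus the
programme of \cite{MZ} has no effective solution in general. Among self-injective algebras and among
local algebras, in characteristic zero, the algebras already treated in \cite{MZ,Jo1} are exactly those
for which it has one, see Corollary~\ref{cor3}. We do not settle all remaining algebras. These have finite
representation type and Loewy length at most $21$.

To a group presentation, with a scalar attached to each relator, we associate a bimodule over one
fixed Nakayama algebra. Its two-sided cell detects whether the group relations can be
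satisfied, up to these scalars, by matrices. The main difficulty is that $U$ and $V$ range over a wild category, so that
they cannot be listed. We show that only a small part of them matters, and that this part is a pair of quiver representations.

Several ingredients come from elsewhere. The source of undecidability is a theorem of
Slobodsko\u{\i} \cite{Sl}. The passage from arbitrary quiver representations to group representations
uses Kinser's rank functor \cite{Ki}. Our graphs imitate Mihailova's subgroups of a product of two free
groups \cite{Mi}. Encoding operators by five subspaces is classical, see \cite{Br}. A relator with
a non-trivial scalar value plays a similar role in Slofstra's work on non-local games \cite{Sf}.
The comparison of different algebras by the two-sided order is taken from \cite{Jo2}.

Section~\ref{s2} contains the statement of the main result, and Section~\ref{s3} reduces it to a
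single algebra. In Section~\ref{s4} we construct the bimodules and state their two key properties.
These are proved in Sections~\ref{s5} and~\ref{s6}. Section~\ref{s7} completes the proof.

\section{Cells and algorithms}\label{s2}

\subsection{Setup}\label{s2.1}

We work over an algebraically closed field $\Bbbk$. Algebras, modules and representations are finite
dimensional, paths are composed from right to left, and $\otimes=\otimes_\Bbbk$. We write $Y\mid X$
if $Y$ is isomorphic to a direct summand of $X$.

For an $A$-$A'$-bimodule $X$ and a $C$-$C'$-bimodule $Y$, we write $X\leq_JY$ if
$Y\mid U\otimes_AX\otimes_{A'}V$ for some bimodules ${}_CU_A$ and ${}_{A'}V_{C'}$. This is a preorder, and
$\sim_J$ denotes the associated equivalence relation. On indecomposable $A$-$A$-bimodules, the classes of $\sim_J$
are the {\em two-sided cells}. The preorders $\leq_L$ and $\leq_R$ are defined using only $U$ and
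only $V$, respectively. For algebras, $C\geq_JA$ refers to the regular bimodules. It means that
$C\mid U\otimes_AV$ for some ${}_CU_A$ and ${}_AV_C$.

In statements about algorithms, $\Bbbk$ is assumed to be computable, for example, the algebraic closure
of a prime field. The algebra is fixed and bimodules are given by matrices. Solvability of a system of polynomial
equations over $\Bbbk$ is decidable, and a solution can then be found by search. Hence one can
decide whether $Y\mid X$, and one can decompose a bimodule into indecomposables.

\begin{proposition}\label{prop1}
For every algebra $A$, the preorders $\leq_L$ and $\leq_R$ are decidable.
\end{proposition}

\begin{proof}
Any bimodule map $U\otimes_AX\to Y$ factors through the evaluation map
$\Hom_{\text{-}A}(X,Y)\otimes_AX\to Y$. Hence $X\leq_LY$ if and only if
$Y\mid\Hom_{\text{-}A}(X,Y)\otimes_AX$. The other side is symmetric.
\end{proof}

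\subsection{The main result}\label{s2.2}

\begin{theorem}\label{thm2}
Assume that $A$ satisfies one of the following conditions:
\begin{enumerate}[$($a$)$]
\item\label{ca} $A$ has infinite representation type;
\item\label{cb} $A$ is self-injective and $\Rad(A)^2\neq0$;
\item\label{cc} $\Rad(A)^{21}\neq0$;
\item\label{cd} $A$ is connected and hereditary, with at least $43$ simple modules.
\end{enumerate}
Then no algorithm decides whether two indecomposable $A$-$A$-bimodules belong to the same two-sided
cell. Moreover, there is an indecomposable $A$-$A$-bimodule $Y$ such that no algorithm decides,
for indecomposable $X$, whether $X\leq_JY$.
\end{theorem}

In particular, the dimensions of the bimodules $U$ and $V$ needed to exhibit $X\leq_JY$ are not
bounded by any computable function of $\dim X$.

\begin{corollary}\label{cor3}
Let $\mathrm{char}\,\Bbbk=0$, and let $A$ be a connected basic algebra which is self-injective, or local, or of infinite
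representation type. Then membership in the same two-sided cell is decidable for $A$-$A$-bimodules if and only if $A$
is a Nakayama algebra with $\Rad(A)^2=0$.
\end{corollary}

\begin{proof}
A basic local algebra of finite representation type is $\Bbbk[x]/(x^n)$, which is self-injective.
By Theorem~\ref{thm2}, it remains to consider self-injective $A$ with $\Rad(A)^2=0$. Such an $A$ is $\Bbbk$ or
a cyclic Nakayama algebra. In the latter case, by \cite[Theorem~1]{Jo1}, the $\Bbbk$-split bimodules form one cell,
the band bimodules form one cell, and the cell of any other indecomposable is determined by the number of
valleys of its string. In each dimension there are finitely many indecomposables which are not bands, so the cell can be computed.
\end{proof}

\section{Reduction to one Nakayama algebra}\label{s3}

\subsection{The algebra $B$}\label{s3.1}

Let $\mathbb{T}_n$ be the path algebra of the quiver $1\to2\to\dots\to n$. Put $m=17$ and
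$\Lambda=\mathbb{T}_m/\Rad(\mathbb{T}_m)^2$. This is the algebra $A_{17}$ of \cite{MZ}. We denote all its arrows by $\alpha$.

Distribute the vertices of $\mathbb{T}_{22}$, in their natural order, among {\em levels} $1,2,\dots,m$, with
two vertices on each of the levels $5,7,9,11,13$ and one vertex on every other level. Let $B$ be the
quotient of $\mathbb{T}_{22}$ by all paths which raise the level by at least $2$. Every path of length three
vanishes in $B$, and $\Lambda$ is a quotient of $B$.

\begin{proposition}\label{prop4}
Under any of the conditions of Theorem~\ref{thm2}, we have $B\geq_JA$.
\end{proposition}

\subsection{Auxiliary lemmata}\label{s3.2}

\begin{lemma}\label{lem5}
Assume $C\geq_JA$. Then from each indecomposable $C$-$C$-bimodule $X$ one can compute an indecomposable
$A$-$A$-bimodule $X'$ with $X'\sim_JX$.
\end{lemma}

\begin{proof}
Fix $U,V$ with $C\mid U\otimes_AV$. Then $X\mid U\otimes_A(V\otimes_CX\otimes_CU)\otimes_AV$.
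By the Krull--Schmidt theorem, $X\mid U\otimes_AX'\otimes_AV$ for some indecomposable summand $X'$ of
$V\otimes_CX\otimes_CU$.
\end{proof}

\begin{lemma}\label{lem6}
We have $C\geq_JA$ in each of the following cases:
\begin{enumerate}[$($i$)$]
\item\label{l6.1} there is an exact fully faithful linear functor $C\text{-}\mathrm{mod}\to A\text{-}\mathrm{mod}$,
for example, $C$ is a quotient of $A$;
\item\label{l6.2} some algebra homomorphism $C\to\mathrm{Mat}_n(A)$ splits as a map of $C$-$C$-bimodules;
\item\label{l6.3} $C=\Bbbk[x]/(x^3)$, and some $A$-module $M$ has an endomorphism $x$ with $x^3=0$ and
$x^2\notin[x,\End_A(M)]$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case \eqref{l6.1}, the functor has the form $V\otimes_C{}_-$ and has a left adjoint $U\otimes_A{}_-$. The
counit is invertible, so $U\otimes_AV\cong C$. In case \eqref{l6.2}, use $\mathrm{Mat}_n(A)\cong A^n\otimes_AA^n$.

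In case \eqref{l6.3}, choose a linear form $\lambda$ on $E=\End_A(M)$ which kills $[x,E]$ and has $\lambda(x^2)=1$. Then
$f\mapsto\lambda(x^2f)+\lambda(xf)x+\lambda(f)x^2$ is a bimodule map $E\to C$ sending $1$ to a unit.
Thus $C\mid E$. Dualizing gives $C\cong C^*\mid E^*\cong M^*\otimes_AM$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop4}}\label{s3.3}

We may assume that $A$ is basic. Write $p_{ji}$ for the path from $i$ to $j$ in $\mathbb{T}_n$ and $E_{ji}$ for the
matrix units. Elements $x_i\in A$ define a homomorphism $\mathbb{T}_n\to\mathrm{Mat}_n(A)$ with $e_i\mapsto E_{ii}$ and
$p_{i+1,i}\mapsto x_iE_{i+1,i}$. Here $n=22$.

{\bf Condition \eqref{cc}.} Passing to a quotient, assume $\Rad(A)^n=0$. Choose $x_i\in\Rad(A)$ and a linear form
$\lambda$ with $\lambda(x_{n-1}\cdots x_1)=1$. Send $fE_{ji}$ to
\[
\lambda(x_{n-1}\cdots x_j\,f\,x_{i-1}\cdots x_1)\,p_{ji}
\]
if $j\geq i$, and to zero otherwise. For $j<i$, the argument of $\lambda$ lies in $\Rad(A)^n=0$. Therefore this is a bimodule
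retraction, and $B\geq_J\mathbb{T}_n\geq_JA$.

{\bf Condition \eqref{cb}.} Let $\ell\geq2$ be maximal with $\Rad(A)^\ell\neq0$. Let $\lambda$ be a Frobenius form, with
$\lambda(ab)=\lambda(b\nu(a))$ for an automorphism $\nu$. Choose $x_1,\dots,x_\ell\in\Rad(A)$ with $\lambda(x_\ell\cdots x_1)=1$, and
extend to $i\in\mathbb{Z}$ by $x_{i-\ell}=\nu(x_i)$. Then $\lambda(x_{i+\ell-1}\cdots x_i)=1$ for all $i$.
Our homomorphism factors through $C=\mathbb{T}_n/\Rad(\mathbb{T}_n)^{\ell+1}$. Send $fE_{ji}$ to
\[
\lambda(x_{i+\ell-1}\cdots x_j\,f)\,p_{ji}
\]
if $0\leq j-i\leq\ell$, and to zero otherwise. This is a bimodule retraction onto $C$. Indeed, the case $j=i-1$ is covered by
$\Rad(A)^{\ell+1}=0$, and right linearity follows from $\lambda(ax_{i-1})=\lambda(x_{i+\ell-1}a)$. Hence $B\geq_JC\geq_JA$.

{\bf Condition \eqref{ca}.} By the previous case, it suffices to verify Lemma~\ref{lem6}\eqref{l6.3}.
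By the second Brauer--Thrall theorem \cite{Ba,Bo}, there are infinitely many isomorphism classes of $A$-modules of some dimension
$d$. In the variety of module structures on $\Bbbk^d$, take a minimal closed $\mathrm{GL}_d$-stable subset $\mathcal{V}$ with infinitely
many orbits. By minimality, $\mathcal{V}$ is irreducible and has no dense orbit.

Take a smooth point $\rho_0\in\mathcal{V}$ at which $\dim\End_A$ is minimal on $\mathcal{V}$. The coboundaries $[g,\rho_0({}_-)]$ form a space whose
dimension is that of the orbit, and so is less than $\dim\mathcal{V}$. Hence there is a $\Bbbk[[t]]$-point
$\rho:A\to\mathrm{Mat}_d(\Bbbk[[t]])$ of $\mathcal{V}$ through $\rho_0$ whose derivative $\rho'$ is not a coboundary at $t=0$. The map
\[
b:\mathrm{Mat}_d(\Bbbk[[t]])\to\Hom_\Bbbk\big(A,\mathrm{Mat}_d(\Bbbk[[t]])\big),\qquad g\mapsto[g,\rho({}_-)],
\]
has the same rank generically as modulo $t$, by the choice of $\rho_0$. So its cokernel is free. The class of $\rho'$ in this cokernel is
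non-zero modulo $t$, and hence the class of $t^2\rho'$ is non-zero modulo $t^3$.

Let $M=(\Bbbk[t]/(t^3))^d$, with $A$ acting via $\rho$ and $x$ acting as $t$. The operator $D=t^2\frac{d}{dt}$ on $M$ satisfies
$[D,x]=x^2$. If $x^2=[x,f]$ with $f\in\End_A(M)$, then $g=f+D$ commutes with $t$, and $[g,\rho(a)]=t^2\rho'(a)$ modulo $t^3$ for all $a\in A$.
This is a contradiction.

{\bf Condition \eqref{cd}.} We may assume that $A$ has finite type, and so has Dynkin type $A$ or $D$. Then some quotient of $A$ is a path
algebra of type $A_{42}$. Among its $41$ arrows, choose $21$ pointing in the same direction. Letting the other arrows act as
identities embeds $\mathbb{T}_{22}$-mod exactly and fully faithfully. Now apply Lemma~\ref{lem6}\eqref{l6.1}. \qed

\section{Bimodules associated with group presentations}\label{s4}

\subsection{Lines}\label{s4.1}

For $p=1,\dots,5$, the quiver of $B$ looks as follows around level $2p+3$:
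\[
\mathtt{a}\to\mathtt{b}\to\mathtt{c}\to\mathtt{d}.
\]
Here $\mathtt{b}$ and $\mathtt{c}$ are on that level. The paths from $\mathtt{a}$ to $\mathtt{c}$ and from $\mathtt{b}$ to $\mathtt{d}$
are non-zero in $B$, while the path from $\mathtt{a}$ to $\mathtt{d}$ is zero.

A {\em line} is a choice of one vertex on each level. The line $0$ chooses $\mathtt{b}$ on the levels $5,7$ and
$\mathtt{c}$ on the levels $9,11,13$. For $p=1,\dots,5$, the line $p$ differs from the line $0$ exactly on level $2p+3$.
The line $\bar p$ is obtained from the line $p$ by exchanging $\mathtt{b}$ and $\mathtt{c}$ everywhere. We write $p(i)$ for the vertex
of the line $p$ on level $i$, and $\beta$ for the path between any two consecutive vertices of a line.

The vertices of a line define a centralizer subalgebra of $B$ isomorphic to $\Lambda$. Hence, for a right $B$-module $U$ and a left $B$-module $V$,
\[
U^p=\bigoplus_iUe_{p(i)}\qquad\text{and}\qquad{}^qV=\bigoplus_ie_{\bar q(i)}V
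\]
are a right and a left $\Lambda$-module, respectively. Note that all lines agree on the first four and on the last four levels.

\subsection{The graph}\label{s4.2}

Let $F$ be the free group on $\sx,\sy$, and let $n\geq2$. The elements
\[
h_1=\sx^{n-1},\qquad h_{j+2}=\sx^j\sy\sx^{-j}\quad(0\leq j\leq n-2)
\]
freely generate a subgroup $H$ of index $n-1$. Fix non-empty words $r_1,\dots,r_l$ in the $h_j^{\pm1}$. For
$\chi\in(\Bbbk^\times)^l$, a {\em $\chi$-representation} is a non-zero representation of $H$ on which each $r_i$ acts as the scalar
$\chi_i$. The dual of a $\chi$-representation is a $\chi^{-1}$-representation.

The {\em code} of a word in $\sx^{\pm1},\sy^{\pm1}$ is obtained by reading the word from right to left and substituting
\[
\sx\mapsto(1,3,2,4,1,0),\qquad\sy\mapsto(1,3,2,5,1,0).
\]
Inverse letters are replaced by the reversed sequences. To get the code of $r_i$, we substitute the words $h_j$ without any cancellation.

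Let $\cZ$ be the graph consisting of cycles $\gamma_1,\dots,\gamma_n,\gamma'_1,\dots,\gamma'_l$ which meet in one vertex $o$.
Each edge $z$ has a label $(p_z,q_z)$:
\begin{itemize}
\item the successive edges of $\gamma_j$ have labels $(p,p)$, where $p$ runs through the code of $h_j$;
\item the successive edges of $\gamma'_i$ have labels $(p,0)$, where $p$ runs through the code of $r_i$.
\end{itemize}
All cycles have even length, so the vertices split into two classes $\cZ^-\ni o$ and $\cZ^+$, and each edge $z$ has endpoints
$z^-\in\cZ^-$ and $z^+\in\cZ^+$. Put $\chi_z=\chi_i$ if $z$ is the first edge of $\gamma'_i$, and $\chi_z=1$ for all other edges.

\subsection{The bimodules $X(\chi)$}\label{s4.3}

Each edge $z$ gives two {\em branches}, $z'$ and $z''$, which inherit its label and its scalar. There is one more branch $*$, with
label $(0,0)$ and scalar $1$. Consider vectors $(c;c_\omega)$ with one coordinate $c$ and one coordinate $c_\omega$ for each branch $\omega$.
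Define two subspaces $D^-$ and $D^+$ of such vectors by the following conditions.
\begin{itemize}
\item In $D^-$, the value $c_{z'}$ depends only on $z^-$, and equals $c$ if $z^-=o$. For $v\in\cZ^-$, the sum
$\sum_{z^-=v}c_{z''}$ equals $c-c_*$ if $v=o$, and equals $0$ otherwise.
\item In $D^+$, the value $c_{z'}$ depends only on $z^+$, and $c_*=c$. For $v\in\cZ^+$, we have $\sum_{z^+=v}c_{z''}=0$.
\end{itemize}

Let $X(\chi)$ be the $B$-$B$-bimodule with the following presentation. There are generators $g_1$ and $g_m$, located at the pairs
$(0(1),0(1))$ and $(0(m),0(m))$ of vertices. For each branch $\omega$ and $2\leq i\leq m-1$, there is a generator $g_{\omega,i}$ located at
$(p_\omega(i),\bar q_\omega(i))$. Here $g$ is {\em located} at $(v,w)$ if $g=e_vge_w$. The relations are:
\begin{gather}
c\,\beta g_1=\sum_\omega c_\omega\,g_{\omega,2}\beta\qquad\text{for }(c;c_\omega)\in D^-;\label{R1}\\
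\beta g_{\omega,2}=\chi_\omega\,g_{\omega,3}\beta,\qquad\beta g_{\omega,i}=g_{\omega,i+1}\beta\quad\text{for }3\leq i\leq m-2;\label{R2}\\
\sum_\omega c_\omega\,\beta g_{\omega,m-1}=c\,g_m\beta\qquad\text{for }(c;c_\omega)\in D^+.\label{R3}
\end{gather}
Thus $X(\chi)$ consists of strings, one for each branch, which are glued together at their two ends.

We have $e_1X(\chi)e_1=\Bbbk g_1\neq0$. Hence there is, up to isomorphism, a unique indecomposable summand $X(\chi)^\circ$ of $X(\chi)$ with
$e_1X(\chi)^\circ e_1\neq0$. We write $\mathbf{1}=(1,\dots,1)$.

\subsection{The main result of the section}\label{s4.4}

\begin{theorem}\label{thm7}
{\hspace{1mm}}
\begin{enumerate}[$($i$)$]
\item\label{t7.1} If there is a $\chi$-representation whose dimension is non-zero in $\Bbbk$, then
$X(\chi)^\circ\sim_JX(\mathbf{1})^\circ$. Moreover, $X(\mathbf{1})^\circ\leq_J\Lambda$.
\item\label{t7.2} If $X(\chi)\leq_J\Lambda$, then there is a $\chi$-representation.
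\end{enumerate}
\end{theorem}

\section{Proof of Theorem~\ref{thm7}(\ref{t7.1})}\label{s5}

\subsection{Comparison with $\Lambda$}\label{s5.1}

For a vertex $v$ of level $i$, put $Le_v=\Lambda e_i$ and $e_vR=e_i\Lambda$. Let the arrows which raise the level act as $\alpha$, and the other
arrows as identities. This defines bimodules ${}_\Lambda L_B$ and ${}_BR_\Lambda$. The bimodule $Z=L\otimes_BX(\mathbf{1})\otimes_BR$ is given by
\eqref{R1}--\eqref{R3} with $\alpha$ in place of $\beta$.

Define $\Lambda\to Z$ by $e_1\mapsto g_1$, $e_m\mapsto g_m$ and $e_i\mapsto g_{*,i}+\sum_zg_{z',i}$. Define $Z\to\Lambda$ by sending all $g_{z',i}$
to zero and every other generator to the idempotent of its level. Both maps are well-defined by the definition of $D^\pm$, and their composite is
the identity. As $e_1(L\otimes_BY\otimes_BR)e_1\cong e_1Ye_1$ for all $Y$, it follows that $\Lambda\mid L\otimes_BX(\mathbf{1})^\circ\otimes_BR$.

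It remains to prove the following statement, which we apply with $\{\chi,\chi'\}=\{\chi,\mathbf{1}\}$ in both orders.

\begin{proposition}\label{prop8}
Let $\theta=\chi'\chi^{-1}$, and let $N$ be a $\theta$-representation whose dimension is non-zero in $\Bbbk$. Then
$X(\chi)^\circ\leq_JX(\chi')^\circ$.
\end{proposition}

\subsection{The bimodules $U$ and $V$}\label{s5.2}

Let $\tilde N$ be the representation of $F$ induced from $N$. It contains $N$ as an $H$-direct summand. Let $W=\tilde N\oplus\tilde N$, with
inclusions $\iota_1,\iota_2:\tilde N\to W$. Define $\pi_0,\pi_3,\pi_4,\pi_5:W\to\tilde N$ by sending $(u,u')$, respectively, to
\[
u,\qquad u+u',\qquad\sx^{-1}u+u',\qquad\sy^{-1}u+u'.
\]
Put $W_p=\mathrm{im}\,\iota_p$ for $p=1,2$, and $W_p=\ker\pi_p$ for $p=3,4,5$.

Write $P_v=Be_v$. Around level $2p+3$, right multiplication by arrows gives maps $P_\mathtt{d}\to P_\mathtt{c}\to P_\mathtt{b}\to P_\mathtt{a}$ with
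zero composite. We define a $B$-$B$-bimodule $U$ through the left modules $U_v=Ue_v$. Put $U_v=W\otimes P_v$, except at the five vertices
$p(2p+3)$, where we put
\begin{align*}
U_\mathtt{c}&=W_p\otimes P_\mathtt{c}+W\otimes\mathrm{im}(P_\mathtt{d}\to P_\mathtt{c})\subset W\otimes P_\mathtt{c}&&\text{for }p=1,2,\\
U_\mathtt{b}&=(W\otimes P_\mathtt{b})\oplus\big(W_p\otimes\mathrm{coker}(P_\mathtt{d}\to P_\mathtt{b})\big)&&\text{for }p=3,4,5.
\end{align*}
The right action is induced from that on $W\otimes B$. In the second case, $U_\mathtt{c}$ maps to the first summand, and the second summand maps to
$U_\mathtt{a}$ by the map induced from $P_\mathtt{b}\to P_\mathtt{a}$. The relations of $B$ hold, since the second summand maps into
$W\otimes\mathrm{im}(P_\mathtt{b}\to P_\mathtt{a})$.

A {\em frame} is a pair of linear maps $\iota:\tilde N\to W$ and $\pi:W\to\tilde N$ with $\pi\iota=1$. Two frames $(\iota,\pi)$ and $(\iota',\pi')$
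are {\em $p$-adjacent} if
\begin{itemize}
\item $p=0$ and the frames are equal; or
\item $p\in\{1,2\}$ and $\iota=\iota'$ has image $W_p$; or
\item $p\in\{3,4,5\}$ and $\pi=\pi'$ has kernel $W_p$.
\end{itemize}

\begin{lemma}\label{lem9}
For $p$-adjacent frames, there are $B$-$\Lambda$-bimodule maps $\tilde N\otimes B^p\to U^p\to\tilde N\otimes B^p$ with composite the identity.
They are $\iota\otimes1$ and $\pi\otimes1$ on the levels below $2p+3$, and $\iota'\otimes1$ and $\pi'\otimes1$ on the levels above it.
\end{lemma}

\begin{proof}
The case $p=0$ is clear. Otherwise, we need to define the maps on level $2p+3$, compatibly with the two neighbouring levels.

For $p=1,2$, take $\iota\otimes1$ and the restriction of $\pi'\otimes1$ to $U_\mathtt{c}$. Only the compatibility of the latter with
$U_\mathtt{c}\to U_\mathtt{a}$ needs checking. It holds because $\pi$ and $\pi'$ agree on $W_p$, and $P_\mathtt{d}\to P_\mathtt{a}$ is zero.

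For $p=3,4,5$, take $\big(\iota'\otimes1,\,(\iota-\iota')\otimes\mathrm{pr}\big)$ and $(\pi\otimes1,\,0)$, where $\mathrm{pr}$ is the projection
onto the cokernel. Note that $\iota-\iota'$ takes values in $\ker\pi=W_p$. Compatibility holds because $\mathrm{pr}$ kills the image of $P_\mathtt{d}$,
and $\pi$ kills $W_p$.
\end{proof}

For $g\in F$, consider the frame $\Phi_g=(\iota_1g,\,g^{-1}\pi_0)$. In the sequence
\[
\Phi_g,\ \ (\iota_1g,g^{-1}\pi_3),\ \ (\iota_2g,g^{-1}\pi_3),\ \ (\iota_2g,g^{-1}\pi_4),\ \ (\iota_1\sx g,g^{-1}\pi_4),\ \ \Phi_{\sx g},\ \ \Phi_{\sx g},
\]
consecutive frames are $p$-adjacent for $p=1,3,2,4,1,0$, in this order. The same holds for $\sy$, with $5$ in place of $4$. Therefore the code of any word $h$
leads from $\Phi_1$ to $\Phi_h$ through adjacent frames.

We construct a $B$-$B$-bimodule $V$ in the mirror way, from $W'=\tilde N^*\oplus\tilde N^*$ and the right modules $P'_v=e_vB$. Passing to the other side
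exchanges $\mathtt{a}$ with $\mathtt{d}$ and $\mathtt{b}$ with $\mathtt{c}$. So the analogue of Lemma~\ref{lem9} holds for ${}^qV$. We write $V_v=e_vV$,
and call the frames of $W$ and $W'$ {\em left} and {\em right} frames.

\subsection{Proof of Proposition~\ref{prop8}}\label{s5.3}

Let $\kappa\in\tilde N\otimes\tilde N^*=\End_\Bbbk(\tilde N)$ be an $H$-equivariant projection onto $N$, and put
$\kappa^*(f)=\mathrm{tr}(f\kappa)/\dim N$. Both $\kappa$ and $\kappa^*$ are $H$-invariant, and $\kappa^*(\kappa)=1$. A left frame $(\iota,\pi)$ and a right frame
$(\hat\iota,\hat\pi)$ determine
\[
t=(\iota\otimes\hat\iota)\kappa\in W\otimes W'\qquad\text{and}\qquad\varphi=\kappa^*\circ(\pi\otimes\hat\pi)\in(W\otimes W')^*.
\]

Start at $o$ with the frames $\Phi_1$, and move both frames along each cycle of $\cZ$ according to the labels. At the end of $\gamma_j$, the pair $(t,\varphi)$
returns to its initial value $(t_o,\varphi_o)$, by $H$-invariance. Along $\gamma'_i$ the right frame is constant, and we end with
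$(\theta_it_o,\theta_i^{-1}\varphi_o)$. On $\gamma'_i$, we therefore replace $(\kappa,\kappa^*)$ by $(\theta_i^{-1}\kappa,\theta_i\kappa^*)$, except on the levels
$1$ and $2$ of the first edge. After this, each vertex $v$ of $\cZ$ has a well-defined pair $(t_v,\varphi_v)$.

Let $\omega$ be $z'$ or $z''$, with label $(p,q)$. Tensor the maps given by Lemma~\ref{lem9} and its mirror version for the frames at the two ends of $z$, and
compose with $\kappa$ and $\kappa^*$. For all levels $i,j$, we get maps
\begin{equation}\label{eq4}
P_{p(j)}\otimes P'_{\bar q(i)}\to U_{p(j)}\otimes V_{\bar q(i)}\to P_{p(j)}\otimes P'_{\bar q(i)}
\end{equation}
with composite the identity. On the first two levels they are given by $(t_{z^-},\varphi_{z^-})$, and on the last two by $(t_{z^+},\varphi_{z^+})$. For the branch $*$
and for $g_1,g_m$, we use $(t_o,\varphi_o)$ throughout.

The presentation of $X(\chi)$ exhibits it as the cokernel of a map between direct sums of bimodules $P_v\otimes P'_w$. By right exactness,
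$U\otimes_BX(\chi)\otimes_BV$ is the cokernel of the corresponding map between direct sums of the $U_v\otimes V_w$. We claim that the maps \eqref{eq4} on generators induce
\[
X(\chi')\to U\otimes_BX(\chi)\otimes_BV\to X(\chi').
\]
The relations \eqref{R2} are respected because the maps of Lemma~\ref{lem9} commute with $\beta$. The one place where this needs an adjustment is between the
levels $2$ and $3$ of the first edge of $\gamma'_i$. There our rescaling converts $\chi'_i$ into $\chi'_i\theta_i^{-1}=\chi_i$ and back, as required.

Next, each of $D^\pm$ is a direct sum of subspaces which involve only coordinates attached to a single vertex $v$ of $\cZ$. Here $c$ and $c_*$ count as attached to $o$.
On all generators attached to $v$, our maps are given by the same pair $(t_v,\varphi_v)$. Hence \eqref{R1} and \eqref{R3} are respected as well.

The composite is the identity, so $X(\chi')\mid U\otimes_BX(\chi)\otimes_BV$. Finally, for any bimodule $Y$, we have
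$e_1(U\otimes_BY\otimes_BV)e_1\cong W\otimes e_1Ye_1\otimes W'$. By the Krull--Schmidt theorem, $X(\chi')^\circ\mid U\otimes_BX(\chi)^\circ\otimes_BV$. \qed

\section{Proof of Theorem~\ref{thm7}(\ref{t7.2})}\label{s6}

In this section, ${}_\Lambda U_B$ and ${}_BV_\Lambda$ are arbitrary bimodules such that
\[
\Lambda\mid Z:=U\otimes_BX(\chi)\otimes_BV.
\]

\subsection{Splitting into diagonals}\label{s6.1}

For a $\Lambda$-$\Lambda$-bimodule $P$, put $P(a,i)=e_aPe_i$. We call $a$ the {\em row} and $i$ the {\em column}. Left and right multiplication by $\alpha$ give commuting maps
\[
\partial:P(a,i)\to P(a+1,i)\qquad\text{and}\qquad\delta:P(a,i)\to P(a,i-1),
\]
with $\partial^2=\delta^2=0$. The bimodules $U^p$, for $p=0,\dots,5$, coincide in the first four and in the last four columns.

\begin{lemma}\label{lem10}
Each $U^p$ has a decomposition $\bigoplus_{s\in\mathbb{Z}}U^p_s\oplus\bigoplus_aU^p_{[a]}$ into subbimodules such that:
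\begin{enumerate}[$($i$)$]
\item $U^p_{[a]}$ is concentrated in the rows $a$ and $a+1$;
\item $U^p_s=\bigoplus_i\big(T(i+s,i)\oplus S(i+s+1,i)\big)$, where $T(a,i),S(a,i)\subset U^p(a,i)$, and $\partial$ and $\delta$ kill $S$ and map $T$ to $S$;
\item in the columns $1,2,m-1,m$, all these subspaces are independent of $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $P=U^p$. In each $P(a,i)$, choose a complement $K(a,i)$ to $\ker\partial\delta$, and a linear projection $\varpi$ onto $\partial\delta P(a-1,i+1)$.
Let $P_{[a]}$ be the subbimodule generated by the $K(a,i)$, for all $i$. Put
\[
P^\flat=\{u\in P:\ \varpi u=\varpi\partial u=\varpi\delta u=\varpi\partial\delta u=0\}.
\]
This is a subbimodule of codimension at most $4\dim\partial\delta P$, and $\partial\delta P^\flat=0$. The sum of the $P_{[a]}$ is a direct sum of four-dimensional projective
bimodules with total socle $\partial\delta P$. As $\varpi$ is the identity on this socle, we get $P=P^\flat\oplus\bigoplus_aP_{[a]}$.

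Now put $S(a,i)=\partial P^\flat(a-1,i)+\delta P^\flat(a,i+1)$, and choose a complement $T(a,i)$ to $S(a,i)$ in $P^\flat(a,i)$. This gives (i) and (ii).
The subspaces obtained in column $i$ depend only on the columns $i-1,\dots,i+2$ of $P$ and on choices made within them. So we obtain (iii) by making the same choices
for all $p$ near the two ends.
\end{proof}

Symmetrically, ${}^qV=\bigoplus_{s'}{}^qV_{s'}\oplus\bigoplus_b{}^qV_{[b]}$. Here ${}^qV_{[b]}$ is concentrated in two columns,
\[
{}^qV_{s'}=\bigoplus_i\big(T'(i,i+s')\oplus S'(i+1,i+s')\big),
\]
and everything is independent of $q$ in the rows $1,2,m-1,m$.

By right exactness, $Z$ is spanned by the elements $u\otimes g\otimes v$. Here $g$ is a generator of level $i$ on a branch with label $(p,q)$, the element $u$ lies in column $i$ of $U^p$,
and $v$ lies in row $i$ of ${}^qV$. All relations are obtained by tensoring \eqref{R1}--\eqref{R3} with such $u$ and $v$. Different branches interact only on the levels $1,2,m-1,m$.
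Therefore the above decompositions induce a decomposition $Z=\bigoplus_{\sigma,\tau}Z_{\sigma,\tau}$, where $\sigma$ indexes the summands of the $U^p$ and $\tau$ those of the ${}^qV$.

\begin{lemma}\label{lem11}
We have $\Lambda\mid Z_{0,0}$.
\end{lemma}

\begin{proof}
As $\Lambda$ is indecomposable, it is a summand of some $Z_{\sigma,\tau}$. It occupies more than two rows and columns, so $(\sigma,\tau)=(s,s')$ is a pair of integers.
The tensors from $T\otimes T'$ lie at positions $(a,b)$ with $a-b=s-s'$. All other tensors have $a-b>s-s'$ and are killed by $\partial$ or by $\delta$.

Suppose $s\neq s'$. Then $Z_{s,s'}(2,2)$ is spanned by elements killed by $\partial$ or by $\delta$. Any bimodule map to $\Lambda$ vanishes on them, since
$\alpha e_2\neq0\neq e_2\alpha$. This is a contradiction, so $s=s'$. Now $Z_{s,s}(a,a)$ is spanned by tensors whose generator has level $a-s$. This space is non-zero for both $a=1$ and $a=m$,
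which forces $s=0$.
\end{proof}

\subsection{Passing to quiver representations}\label{s6.2}

A {\em section} of a quiver representation $M$ is a family of vectors $s_v\in M_v$ compatible with all arrows. A {\em cosection} is a compatible family of linear forms $f_v\in M_v^*$.
On a connected quiver, $f_v(s_v)$ does not depend on $v$. If this value is non-zero, then the trivial representation, with $\Bbbk$ at all vertices and identities on all arrows,
is a direct summand of $M$.

Write $T_i=T(i,i)$, $S_i=S(i+1,i)$, $T'_i=T'(i,i)$ and $S'_i=S'(i+1,i)$. These spaces depend on $p$ and $q$, respectively, except near the two ends. To a branch $\omega$ we attach the
zigzag formed by concatenating, for $i=2,\dots,m-1$, the diagrams
\begin{equation}\label{eq5}
T_i\otimes T'_{i-1}\xrightarrow{1\otimes\partial}T_i\otimes S'_{i-1}\xleftarrow{1\otimes\delta}T_i\otimes T'_i
\xrightarrow{\partial\otimes1}S_i\otimes T'_i\xleftarrow{\delta\otimes1}T_{i+1}\otimes T'_i.
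\end{equation}
For $i=3$, we multiply the first arrow by $\chi_\omega$. The two ends of this zigzag,
\[
E^-=T_2\otimes T'_1\qquad\text{and}\qquad E^+=T_m\otimes T'_{m-1},
\]
do not depend on $\omega$.

Let $\tilde\cZ$ be the quiver obtained by replacing each edge of $\cZ$ with a zigzag of this shape, running from $z^-$ to $z^+$. The diagrams \eqref{eq5} define a representation of $\tilde\cZ$.
It is a pointwise tensor product $L_\chi\otimes M\otimes M'$. Here $M$ consists of the left tensor factors, and its restriction to an edge $z$ depends only on $p_z$. Similarly, $M'$ consists of the right
factors and depends only on $q_z$. The representation $L_\chi$ is one-dimensional at each vertex and carries the scalars $\chi_z$.

\begin{lemma}\label{lem12}
The trivial representation of $\tilde\cZ$ is a direct summand of $L_\chi\otimes M\otimes M'$.
\end{lemma}

\begin{proof}
The space $Z_{0,0}(i,i)$ is the direct sum of the $T_i\otimes T'_i$ over the generators of level $i$. The space $Z_{0,0}(i+1,i)$ is a quotient of the direct sum of the $S_i\otimes T'_i$,
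over the generators of level $i$, and the $T_{i+1}\otimes S'_i$, over the generators of level $i+1$. We factor out the image of $T_{i+1}\otimes T'_i$ tensored with the relations joining these two levels.

Take maps $\Lambda\to Z_{0,0}\to\Lambda$ with composite the identity. Let $t_i$ be the image of $e_i$. Let $\varphi_i$ and $\psi_i$ be the linear forms on $Z_{0,0}(i,i)$ and $Z_{0,0}(i+1,i)$ given by the
coefficients of $e_i$ and of $\alpha$. Then
\[
\partial t_i=\delta t_{i+1},\qquad\psi_i\partial=\varphi_i,\qquad\psi_i\delta=\varphi_{i+1},\qquad\varphi_m(t_m)=1.
\]
The first equality says that $\partial t_i-\delta t_{i+1}$ is a relation. Choosing these relations, we get a section of the zigzag of each branch $\omega$, with end values $s^\pm_\omega\in E^\pm$.
We also get elements $s^\pm\in E^\pm$ such that
\begin{equation}\label{eq6}
(s^\pm;s^\pm_\omega)\in E^\pm\otimes D^\pm\qquad\text{and}\qquad(1\otimes\partial)s^+=\delta t_m.
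\end{equation}
The forms $\varphi_i,\psi_i$ give a cosection of each zigzag, with end values $f^\pm_\omega\in(E^\pm)^*$. Put $f^-=\psi_1\circ(\delta\otimes1)$ and $f^+=\psi_{m-1}\circ(1\otimes\partial)$, using the components of
$g_1$ and $g_m$. As $\psi_1$ and $\psi_{m-1}$ kill the relations, we have
\begin{equation}\label{eq7}
c\,f^\pm=\sum_\omega c_\omega f^\pm_\omega\qquad\text{for all }(c;c_\omega)\in D^\pm.
\end{equation}
Also $f^+(s^+)=\psi_{m-1}(\delta t_m)=1$. Put $w_\omega=f^-_\omega(s^-_\omega)=f^+_\omega(s^+_\omega)$.

By \eqref{eq6}, the sections on the branches $z'$ glue to a section $s$ on $\tilde\cZ$, with $s_o=s^-$. Apply \eqref{eq7} to the differences of two coordinate vectors $z''_1,z''_2$, where $z_1,z_2$ share an endpoint.
We see that the cosections on the branches $z''$ glue to a cosection $f$ on $\tilde\cZ$. In the same way, $f^-_*=f_o$ and $f^+_*=f^+$. As $s^+_*=s^+$, we get $w_*=1$.

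Finally, we compute $\sum_zw_{z''}$ at both ends, using \eqref{eq6}:
\begin{align*}
\sum_zw_{z''}&=\sum_{v\in\cZ^+}f_v\Big(\sum_{z^+=v}s^+_{z''}\Big)=0,\\
\sum_zw_{z''}&=\sum_{v\in\cZ^-}f_v\Big(\sum_{z^-=v}s^-_{z''}\Big)=f_o(s^--s^-_*)=f_o(s_o)-w_*.
\end{align*}
Hence $f_o(s_o)=1$.
\end{proof}

\subsection{Passing to group representations}\label{s6.3}

For a representation $M$ of a finite connected quiver, let $\Delta(M)$ be the largest subrepresentation on which all arrows are surjective. Let $\nabla(M)$ be the largest quotient on which all arrows are injective.
Let $\cR(M)$ be the image of $\Delta(M)\to\nabla(M)$. All arrows are bijective on $\cR(M)$. We use the main theorem of \cite{Ki}: over any field, the functor $\cR$ is additive and
\[
\cR(M\otimes M')\cong\cR(M)\otimes\cR(M').
\]

For a closed walk $\gamma$ at $o$, let $M(\gamma)\subset M_o\times M_o$ be the set of pairs of initial and final values of sections of $M$ along $\gamma$. We need two observations.
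\begin{enumerate}[$($1$)$]
\item For $u\in\Delta(M)_o$, there is $u'\in\Delta(M)_o$ with $(u,u')\in M(\gamma)$. This holds by surjectivity of the arrows on $\Delta(M)$.
\item If $u,u'\in\Delta(M)_o$ and $(u,u')\in M(\gamma)$, then the monodromy of $\cR(M)$ along $\gamma$ sends the class of $u$ to that of $u'$. Indeed, a section of $\nabla(M)$ along $\gamma$ is determined by its initial value.
\end{enumerate}

Return to $M$ and $M'$ from Subsection~\ref{s6.2}. Let $u_j$ and $v_j$ be the monodromies of $\cR(M)$ and $\cR(M')$ along $\gamma_j$. The set $M(\gamma)$ depends only on the sequence of first labels along $\gamma$.
For $\gamma'_i$, this sequence is the concatenation of the sequences of the $\gamma_j^{\pm1}$ prescribed by $r_i$. Applying (1) letter by letter, and then (2), shows that the monodromy of $\cR(M)$ along $\gamma'_i$ is
$r_i(u_1,\dots,u_n)$.

All second labels along $\gamma'_i$ are $0$. Any $u\in\Delta(M')_o$ extends to a section along the first edge of $\gamma'_i$, and this same section can be used on every edge. Thus $(u,u)\in M'(\gamma'_i)$, and the monodromy of
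$\cR(M')$ along $\gamma'_i$ is trivial.

By Lemma~\ref{lem12} and Kinser's theorem, $L_\chi\otimes\cR(M)\otimes\cR(M')$ has a trivial summand. So there is a non-zero $t\in\cR(M)_o\otimes\cR(M')_o$ with
\[
(u_j\otimes v_j)t=t\qquad\text{and}\qquad\chi_i\big(r_i(u_1,\dots,u_n)\otimes1\big)t=t
\]
for all $i,j$. Let $N$ be the smallest subspace of $\cR(M)_o$ with $t\in N\otimes\cR(M')_o$. The first equality shows that $N$ is stable under all $u_j^{\pm1}$. The second shows that $h_j\mapsto u_j$ makes $N$ a
$\chi^{-1}$-representation. Its dual is a $\chi$-representation. \qed

\section{Completing the proof of Theorem~\ref{thm2}}\label{s7}

\subsection{The reduction}\label{s7.1}

By Slobodsko\u{\i}'s theorem \cite{Sl}, in the form given in \cite[Theorem~2.1]{BW}, there is a finitely presented group $G$ for which no algorithm decides whether a word $w$ in the generators is
trivial in all finite quotients of $G$.

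Fix a prime $\ell\neq\mathrm{char}\,\Bbbk$ and a primitive $\ell$-th root of unity $\zeta\in\Bbbk$. Identify $h_1,\dots,h_n$ with the generators of $G$ together with two new letters $\xi,\eta$. Given $w$, take as the words $r_i$:
\begin{itemize}
\item the relators of $G$ and the word $[\xi,w\eta w^{-1}]$, all with the scalar $1$;
\item the word $[\xi,\eta]$, with the scalar $\zeta$.
\end{itemize}
The indecomposable $B$-$B$-bimodules $X(\chi)^\circ$ and $X(\mathbf{1})^\circ$ can be computed from $w$. We claim that the following statements are equivalent:
\begin{enumerate}[$($1$)$]
\item $w$ is non-trivial in some finite quotient $Q$ of $G$;
\item $X(\chi)^\circ\sim_JX(\mathbf{1})^\circ$;
\item $X(\chi)^\circ\leq_J\Lambda$.
\end{enumerate}

Assume (1). Let $G$ act on $N=\bigotimes_{g\in Q}\Bbbk^\ell$ by permuting the factors. Let $\xi$ and $\eta$ act on the factor indexed by $1$, by a cyclic shift and a diagonal matrix with commutator $\zeta$. Then $w\eta w^{-1}$ acts on
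a different factor and so commutes with $\xi$. Thus $N$ is a $\chi$-representation, of dimension $\ell^{|Q|}$, which is non-zero in $\Bbbk$. By Theorem~\ref{thm7}\eqref{t7.1}, we get (2), and (2) implies (3).

Assume (3). By Theorem~\ref{thm7}\eqref{t7.2}, there is a $\chi$-representation $N$. The element $w$ acts non-trivially on $N$, for otherwise $[\xi,\eta]$ would act both as $1$ and as $\zeta$. The image of $G$ in $\mathrm{GL}(N)$ is a
finitely generated linear group, and so is residually finite by Malcev's theorem \cite{Ma}. This gives (1).

Hence both (2) and (3) are undecidable. By Proposition~\ref{prop4}, we have $\Lambda\geq_JB\geq_JA$. Lemma~\ref{lem5} now replaces $X(\chi)^\circ$, $X(\mathbf{1})^\circ$ and $\Lambda$, effectively, by $J$-equivalent indecomposable
$A$-$A$-bimodules. The last of these is the required $Y$. This proves Theorem~\ref{thm2}. \qed

\subsection{An example}\label{s7.2}

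Theorem~\ref{thm7} does not require $\Bbbk$ to be computable. Take $n=2$ and the single word $r_1=[\sx,\sy]$. For $\lambda\in\Bbbk^\times$, a $\lambda$-representation $N$ satisfies $\lambda^{\dim N}=1$, by taking determinants.
Conversely, if $\lambda$ has finite order, then there is a $\lambda$-representation whose dimension is this order. So the presentation of $X(\lambda)$ depends linearly on $\lambda$, and
\[
X(\lambda)^\circ\sim_JX(1)^\circ\quad\text{ if and only if }\quad\lambda\text{ is a root of unity.}
\]
Unless $\Bbbk$ is algebraic over a finite field, this set of parameters is not constructible. Thus membership in a two-sided cell cannot be expressed by finitely many polynomial equations and inequations in the
coefficients of a presentation.

\end{document}
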